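\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\proj}[1]{\vert #1\rangle\langle #1\vert}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Exact security threshold of secure direct communication based on
secret transmitting order of particles under Trojan horse attacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine the secret-order direct communication protocol in the form given
by Li, Deng, and Zhou [Phys. Rev. A \textbf{74}, 054302 (2006)], where a
filter and a multiphoton check guard the encoder. Its security is decided by
the number $d$ of time-frequency modes that pass the filter. With four modes,
an eavesdropper can read the whole message without adding a photon or causing
an error. We then show that this threshold is exact. After phase
randomization and hashing are added, the protocol with $q$-level carriers has
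a positive secret rate at low noise if and only if $d<q^2$, and its noiseless
single-photon rate is $\log_2(q^2/d)$. The proof is composable, holds for
finite blocks, and covers coherent attacks with any loss and any photon
number. For noisy channels we express the secrecy as a minimum over matrices
of positive semidefinite rank at most $d$, and we give an attack that attains
it. With qubits and one mode, the protocol tolerates a round-trip error rate
of $33\%$, although no correlation is ever tested in the forward line.
\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution (QKD) \cite{bb84} supplies two remote users with a
private key. In quantum direct communication the quantum transmission serves
to deliver a chosen message. The ping-pong protocol \cite{bf}, the two-step
protocol \cite{two-step} and its high-dimensional version \cite{wang} do this
by operating on one half of an Einstein-Podolsky-Rosen (EPR) pair. They test
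the correlations of the pairs before the encoding, and the security proofs
for such schemes \cite{beaudry,wu} rest on that test.

A second family of protocols hides the order of the particles \cite{core}.
Zhu, Xia, Fan, and Zhang \cite{zhu} proposed to replace the forward test by a
secret reordering. Li, Deng, and Zhou \cite{ldz} broke this scheme with
invisible and delayed spy photons \cite{cai,deng}. They repaired it with a
wavelength filter and a photon number splitter (PNS), and cautioned that the
repair was aimed only at the attacks then known. We call the repaired scheme
the LDZ protocol. It has since been described as the first unconditionally
secure protocol of its kind \cite{shukla}, and the same two devices are still
the usual defense in reordering protocols \cite{chen,younes}.

The existing analyses leave its security open. For related reordering schemes
there are results on individual attacks \cite{yadav} and on attacks that cause
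no error \cite{boyer}. Quantitative Trojan horse bounds have been developed
for QKD \cite{gisin,lucamarini,tan}, where the leakage is controlled by the
intensity of the light that returns to the eavesdropper. It is also known that
the wavelength can serve as a label on a photon \cite{tlc}, and quantum color
coding \cite{korff,hayashi} shows that, with entanglement, about $2\sqrt N$
label states are necessary and sufficient to identify a permutation of $N$
particles. One might therefore expect a few extra modes to be harmless in a
long block.

In this paper we show that four modes already destroy the security, whatever
the block length, and that three do not. To our knowledge this gives the first
security proof of the round-trip secret-order protocol against coherent
attacks, and the first exact tradeoff between its rate and the size of a side
channel. We begin with the attacks. Next we state a modified protocol and
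prove that no attack on it does asymptotically better than ours. We end by
comparing its rate with that of dense coding with a forward test.

\section{Eavesdropping on the improved protocol with a single photon}

We first recall the protocol, allowing carriers of any dimension $q\ge2$. Put
$G=\mathbb Z_q^2$ and $g=q^2$. For $x\in G$ let $U_x=X^{x_1}Z^{x_2}$, where
$X$ and $Z$ are the shift and clock operators. For $q=2$ these are the four
operations of Ref.~\cite{ldz}, up to signs. They satisfy
\begin{equation}
U_xU_a=\chi_a(x)\,U_aU_x,\qquad
\frac1g\sum_x\chi_a(x)\chi_{a'}(x)^*=\delta_{aa'},
\label{weyl}
\end{equation}
where the $\chi_a$ are the characters of $G$. If $\ket\Psi$ is a maximally
entangled pair, the states $\ket{\Psi_x}=(I\otimes U_x)\ket\Psi$ form the Bell
basis. The same symbols will be used for strings and tensor products.
Logarithms are to base 2, $H$ is the Shannon entropy, and $h$ is the binary
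entropy.

Alice prepares $N$ pairs, keeps the home photons, and sends the travel photons
to Bob in $N$ time slots. Bob filters the light, measures a sample of the
slots behind a PNS, and stops if too many of them hold several photons. He
encodes on the other slots with the operations $U_x$ and returns them in a
secret order. When they have arrived, he discloses the order of a checking
subset, on which Alice makes Bell-state measurements. If the results are
right, he discloses the rest of the order.

A filter of bandwidth $W$ and a time window of length $T$ admit roughly $WT$
orthogonal modes. We therefore take the space of one photon in one slot to be
$\mathbb C^q\otimes\mathbb C^d$, and call the two factors the carrier and the
hidden mode. Bob's encoder acts as $U_x\otimes I$ on each photon, and his
reordering moves whole slots without changing their contents. The delay-photon
attack of Ref.~\cite{ldz} relies on the same behavior. Two resolvable
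wavelengths inside the passband and two arrival times inside the window give
$d=4$.

The first attack applies when $d\ge g$. The eavesdropper, Eve, labels $g$
modes by the elements of $G$. She spreads Alice's own photon evenly over these
modes and applies $U_a$ to the carrier in mode $a$. On the way back she
applies $U_a^\dagger$ in mode $a$. This operation is the same for every slot,
so she does not need to know the order. By Eq.~(\ref{weyl}) the result is
\begin{equation}
\frac1{\sqrt g}\sum_a (I\otimes U_a^\dagger U_xU_a)\ket\Psi\ket a
=\ket{\Psi_x}\otimes\frac1{\sqrt g}\sum_a\chi_a(x)\ket a .
\label{kick}
\end{equation}
The mode states belonging to different $x$ are orthogonal. Eve measures the
mode without touching the carrier, resets it, and forwards the photon. She now
has Bob's symbol for every output slot, and the published order gives her the
message. Bob sees one photon per slot, inside his passband and window, with a
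maximally mixed carrier. Alice sees no error. Hence the LDZ protocol is
completely insecure for $d\ge4$.

Comparing Bob's sample with measurements on the home photons would expose this
attack. That comparison is not among the steps of Ref.~\cite{ldz}, where the
forward test is decided by the multiphoton rate. We return to it in Sec.~IV.
Coupling a probe before the encoder and uncoupling it afterwards is a known
way to attack the ping-pong protocol \cite{wojcik,pavicic,zawadzki}. Here the
probe is the hidden mode of the signal photon, so Bob reorders it together
with the carrier.

The second attack works for any $d$. Let $\mathcal C_d$ be the set of
$g\times g$ matrices of the form $P(a,b)=\Tr(A_aB_b)$, with $A_a,B_b\ge0$
acting on $\mathbb C^d$. These are the matrices of complex positive
semidefinite rank at most $d$ \cite{psd}. For any nonnegative matrix $P$ we
write
\begin{equation}
|P|=\sum_{a,b}P(a,b),\qquad \bar P(e)=\sum_aP(a,a-e),\qquad
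S(P)=\sum_{a,b}P(a,b)\log\frac{g\,P(a,b)}{\bar P(a-b)} .
\end{equation}
Thus $S(P)=|P|\,[\log g-H(a|e)]$, where $(a,b)$ has the distribution $P/|P|$
and $e=a-b$. The function $S$ is continuous and homogeneous, and it is
subadditive by the log-sum inequality. Conjugating $A_a$ by $B^{1/2}$ and
$B_b$ by $B^{-1/2}$ on the support of $B=\sum_bB_b$, we can write every
$P\in\mathcal C_d$ as
\begin{equation}
P(a,b)=|P|\,p_a\Tr(\rho_aM_b),
\label{normal}
\end{equation}
with a distribution $p$, states $\rho_a$ and a measurement $\{M_b\}$ on
$\mathbb C^d$. In particular, $\mathcal C_d$ is a closed cone.

Given such a matrix with $|P|=1$, Eve prepares
$\sum_a\sqrt{p_a}\ket a\ket{\rho_a}$, where $\ket{\rho_a}$ purifies the state
$\rho_a$ of the hidden mode. She applies $U_a$ to the carrier, controlled by
the first register, and keeps that register and the purifying system. On the
way back she applies the isometry $\sum_b\ket b\otimes\sqrt{M_b}$ to the mode,
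applies $U_b^\dagger$ controlled by $b$, and swaps the content of the mode
into her memory. Once the order is public she can match her registers. The
state of one pair is then
\begin{equation}
\sum_e (I\otimes U_eU_x)\ket\Psi\otimes\sum_a\chi_a(x)\ket{v_{a,e}},
\label{single}
\end{equation}
where the vectors $v_{a,e}$ are orthogonal, do not depend on $x$, and have
squared norms $P(a,a-e)$. Alice finds $x+e$ with probability $\bar P(e)$.
Eve's state has entropy $H(\bar P)$ for each $x$, and its average over a
uniform $x$ has entropy $H(P)$. Her Holevo information is $H(a|e)$, so the
entropy of $x$ conditioned on her system is exactly $S(P)$.

Finally, Eve can use several photons. Put $\nu\equiv1\pmod q$ photons in a
single mode. On their symmetric space, $X^{\otimes\nu}$ and $Z^{\otimes\nu}$
obey the same relations as $X$ and $Z$. The space therefore factorizes as
$\mathbb C^q\otimes\mathbb C^{d'}$, with the encoder acting as $U_x\otimes I$
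and $d'=\binom{\nu+q-1}{\nu}/q$. For large $\nu$ we have $d'\ge g$, and for
qubits $\nu=7$ is enough. On such a slot Eve can run the first attack even if
$d=1$.

Suppose that the errors must have the distribution $\epsilon$ on $G$, and that
a fraction at most $\Delta<1$ of the delivered slots may have held several
photons at Bob's encoder. Define
\begin{equation}
\Sigma_d(\epsilon,\Delta)=\min\{S(P):\ P\in\mathcal C_d,\
\bar P\le\epsilon,\ |P|\ge1-\Delta\},
\label{sigma}
\end{equation}
where $\bar P\le\epsilon$ is meant entrywise. Let $P$ be a minimizer. On each
slot that she delivers, Eve uses the second attack for $P/|P|$ with
probability $|P|$. Otherwise she uses the multiphoton attack and adds an error
distributed as $(\epsilon-\bar P)/(1-|P|)$. On the way back the photon number
tells her which case she has. This attack meets both conditions and leaves an
entropy of exactly $\Sigma_d(\epsilon,\Delta)$ per symbol.

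\section{Improvement to defeat the hidden-mode attack}

We now prove that the entropy (\ref{sigma}) is left by every attack in the
limit of long blocks. Two additions to the protocol are used. Bob randomizes
the optical phase of each slot, as recommended in Ref.~\cite{gisin}, and the
message is protected by hashing.

Our assumptions are as follows. Bob's devices act as described in Sec.~II, his
random choices are private, and the classical channel is authenticated. His
multiphoton monitor raises an alarm with a probability that depends only on
the photon number of the slot and is at least $\kappa>0$ for two or more
photons. A balanced beam splitter with two detectors of efficiency $\eta_B$
gives $\kappa=\eta_B^2/2$. Alice's receiver either declares a slot empty or
stores a $q$-level system, without acting on the home photons, and her
Bell-state measurement is ideal. Eve controls both lines. She may send any
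number of photons, entangled across the slots and with an unlimited memory.

Fix integers $n\le N$, $s$ and $\ell$, a distribution $\epsilon$, and numbers
$\Delta,\delta,\tau\in(0,1)$. Let $\mathcal A$ be the set of strings in $G^n$
in which each letter $c$ occurs at most $n[\epsilon(c)+\delta]$ times. The
modified protocol has five steps.

(1) Alice prepares $N$ pairs in the state $\ket\Psi$ and sends the travel
photons to Bob.

(2) Behind his filter, Bob gives each slot an independent uniform phase, which
he never discloses. He diverts each slot to the monitor independently with
probability $\tau$, and a diverted slot continues empty. He aborts if there
are more than $(1-\delta)\tau\kappa\Delta n$ alarms.

(3) Bob applies an independent, uniformly chosen $U_x$ to each slot. He
reorders the $N$ slots by a uniformly random permutation and returns them.

(4) Alice announces a set $D$ of $n$ output slots that she has received, or
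aborts if there are fewer. Only then does Bob announce the permutation.
Alice's Bell-state measurements on $D$ give a string $y$. Bob's string on $D$
is $x_D$, and the error string is $y-x_D$.

(5) Bob publishes a random two-universal hash function $f$ with $s$ output
bits, together with $f(x_D)$. Alice looks for an $e'\in\mathcal A$ with
$f(y-e')=f(x_D)$ and aborts if there is none. Otherwise Bob publishes a second
such function $f'$ with $\ell$ output bits, and the sum modulo 2 of his
message and $K=f'(x_D)$. Alice decodes with $f'(y-e')$.

The hash $f$ takes the place of the checking subset and also corrects the
errors. As in Refs.~\cite{zhu,ldz}, the message becomes readable only after
Bob's last announcement. Let $\rho_{KE}$ be the subnormalized state, in the
runs that do not abort, of $K$ and of everything Eve holds before the masked
message is sent. We use the composable secrecy measure \cite{renner}
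\begin{equation}
F(\rho)=\tfrac12\big\|\rho_{KE}-2^{-\ell}I_K\otimes\rho_E\big\|_1 .
\end{equation}
Let $\Sigma_d^\delta$ be the minimum of $S(P)$ over the nonnegative matrices
with
\begin{equation}
\mathrm{dist}(P,\mathcal C_d)\le\delta,\qquad
\bar P\le\epsilon+2\delta,\qquad |P|\ge1-\Delta,
\label{relax}
\end{equation}
where the distance is the sum of the absolute differences of the entries. Put
$\gamma=g(2d^2+g+2)$.

\medskip
\textbf{Theorem.} \emph{Under any attack, Alice outputs a wrong message with
probability at most $|\mathcal A|2^{-s}$, and}
\begin{align}
F(\rho)\le{}&|\mathcal A|2^{-s}+e^{-\delta^2\tau\kappa\Delta n/2}
+g\,e^{-2\delta^2n}+2(N+1)^{\gamma/2}e^{-\delta^2n/4}\nonumber\\
&+\tfrac12(n+1)^{g^2/2}\,2^{(\ell+s-n\Sigma_d^\delta)/2}.
\label{main}
\end{align}
\emph{As $n\to\infty$ with $N/n$ bounded, both quantities can be made to
vanish while $\ell/n$ tends to}
\begin{equation}
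R_d=\Sigma_d(\epsilon,\Delta)-H(\epsilon),
\label{rate}
\end{equation}
\emph{whenever this is positive. No lower bound larger than
$\Sigma_d(\epsilon,\Delta)$ on Eve's conditional entropy per symbol follows
from $d$, $\epsilon$ and $\Delta$.}
\medskip

The last statement was proved in Sec.~II. For the rest, the difficulty is that
the hidden modes may be entangled with Eve's memory. Entanglement can double
the information that a mode carries, and it greatly helps in identifying a
permutation \cite{hayashi}. Two lemmas show that it does not help her here.
The first is a form of the postselection bound of Christandl, K\"onig, and
Renner \cite{ckr} that keeps a side system.

\medskip
\textbf{Lemma 1.} \emph{There is a probability measure $d\rho$ on the states
of $\mathbb C^d$ with the following property. If a state $\xi$ on
$(\mathbb C^d)^{\otimes r}\otimes E$ is invariant under permutations of the
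first $r$ factors, with $E$ untouched, then}
\begin{equation}
\xi\le(r+1)^{2d^2}\int\rho^{\otimes r}d\rho\otimes\xi_E .
\end{equation}

\emph{Proof.} By Schur-Weyl duality,
$(\mathbb C^d)^{\otimes r}=\bigoplus_\lambda\mathcal U_\lambda\otimes
\mathcal V_\lambda$, where the permutations act irreducibly on
$\mathcal V_\lambda$. With $u_\lambda=\dim\mathcal U_\lambda$ we have
$\sum_\lambda u_\lambda^2=k$, where $k=\binom{r+d^2-1}{r}\le(r+1)^{d^2}$. By
invariance, $\xi=\bigoplus_\lambda\xi_\lambda\otimes I/\dim\mathcal V_\lambda$
with $\xi_\lambda\ge0$ on $\mathcal U_\lambda\otimes E$. Averaging over the
$u_\lambda^2$ shift-and-clock operators of $\mathcal U_\lambda$ gives
\[
\xi_\lambda\le u_\lambda I\otimes\Tr_{\mathcal U_\lambda}\xi_\lambda
\le u_\lambda I\otimes\xi_E .
\]
Hence $\xi\le k\,\xi'\otimes\xi_E$ for a permutation-invariant state $\xi'$.
This state has a purification in the symmetric subspace of
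$(\mathbb C^d\otimes\mathbb C^d)^{\otimes r}$. The projector on that subspace
is $k\int\proj\phi^{\otimes r}d\phi$, with the uniform measure on unit
vectors. A partial trace gives $\xi'\le k\int\rho^{\otimes r}d\rho$.
\hfill$\square$

\medskip
\textbf{Lemma 2.} \emph{Take a string in $G^r$, with $r\le N$, and any state
$\psi$ of $r$ hidden modes and a system $E$. Apply the same uniformly random
permutation to the letters and to the modes, and call the new string $a$. Let
a fixed measurement on the modes and $E$ give a string
$b\in(G\cup\{\perp\})^r$ with at most $n$ entries in $G$. For
$\alpha,\beta\in G$ put}
\[
\hat P(\alpha,\beta)=\frac1n\#\{j:a_j=\alpha,\ b_j=\beta\}.
\]
\emph{Then}
\begin{equation}
\Pr[\mathrm{dist}(\hat P,\mathcal C_d)>\delta]\le
\zeta:=(N+1)^\gamma e^{-\delta^2n/2}.
\end{equation}

\emph{Proof.} Let $p$ be the type (the letter frequencies) of the string. Then
$a$ is uniform on its type class, so $\Pr[a]\le(N+1)^g\prod_jp_{a_j}$. Given
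$a$, the state is invariant under permutations of the modes within each of the
$g$ letter classes, and its marginal on $E$ is $\psi_E$. Applying Lemma 1 to
the classes in turn bounds it by
\[
(N+1)^{2gd^2}\int\bigotimes_j\rho_{a_j}\prod_\alpha d\rho_\alpha
\otimes\psi_E .
\]
At the cost of these two polynomial factors, we may therefore fix states
$\rho_\alpha$, draw the letters $a_j$ independently from $p$, and prepare the
modes in $\bigotimes_j\rho_{a_j}$. The system $E$ is now uncorrelated and can
be absorbed into the measurement, whose elements we call $N_b$.

Fix a joint type $T$ on $G\times(G\cup\{\perp\})$ with first marginal $p$. The
distributions $W(\alpha,\beta)=p_\alpha\Tr(\rho_\alpha M_\beta)$, where
$\{M_\beta\}$ runs over the measurements on one mode with $g+1$ outcomes, form
a compact convex set. Let $W^*$ minimize the relative entropy
$\mathrm{KL}(T\|W)$, in natural units, on this set. The minimum is finite, as
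the choice $M_\beta=I/(g+1)$ shows. Put $\varphi=T/W^*$ on the support of $T$
and $\varphi=0$ elsewhere. Differentiating along the segment from $W^*$ to any
$W$ in the set gives $\sum\varphi W\le1$. In other words, the positive
operators $L_\beta=\sum_\alpha p_\alpha\varphi(\alpha,\beta)\rho_\alpha$
satisfy $\sum_\beta\Tr(L_\beta M_\beta)\le1$ for every measurement.

By the duality theorem for state discrimination \cite{ykl}, the maximum of the
last sum equals the least trace of an operator $Y$ with $Y\ge L_\beta$ for all
$\beta$. Such a $Y$ thus exists with $\Tr\,Y\le1$, and
\begin{equation}
\mathbb E\prod_j\varphi(a_j,b_j)
=\sum_b\Tr\Big(N_b\bigotimes_jL_{b_j}\Big)\le\Tr\,Y^{\otimes r}\le1 .
\end{equation}
When $(a,b)$ has type $T$, the product equals $\exp[r\,\mathrm{KL}(T\|W^*)]$.
That type therefore has probability at most $\exp[-r\,\mathrm{KL}(T\|W^*)]$.

Now let $T$ be a type with $n_1\le n$ entries $b_j\in G$ and
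$\mathrm{dist}(\hat P,\mathcal C_d)>\delta$. Then $n_1\ge1$. Let $T'$ and $W'$
be $T$ and $W^*$ conditioned on $\beta\in G$. We have $\hat P=(n_1/n)T'$ and
$(n_1/n)W'\in\mathcal C_d$, so $\|T'-W'\|_1>\delta n/n_1$. The chain rule and
Pinsker's inequality give
\[
r\,\mathrm{KL}(T\|W^*)\ge n_1\mathrm{KL}(T'\|W')
\ge\frac{\delta^2n^2}{2n_1}\ge\frac{\delta^2n}2 .
\]
There are at most $(N+1)^{g(g+1)}$ types. Summing over them and restoring the
two factors proves the lemma. \hfill$\square$

\medskip
\emph{Proof of the theorem.} We concede the multiphoton slots to Eve, as in
Ref.~\cite{gllp}. On the single-photon slots we bound her information by
counting the terms of a superposition, as in Refs.~\cite{renner,bouman}.
Lemma 2 takes the place of the sampling test that usually limits their number.

\emph{(i) Photon numbers.} The random phases have the same effect as an unread
measurement of the photon number of each slot. After step (2), every slot is
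therefore empty, single or multiple. Let $\omega$ collect the photon numbers,
the record of the monitor, Bob's symbols on the multiple slots, and the output
positions of all slots that are not single. We condition on $\omega$ and give
it to Eve. If there are $r$ single slots, what remains of the permutation is a
uniformly random bijection $\pi$ from them to their $r$ output positions.
Bob's symbols on the single and empty slots are uniform and independent of
$(\omega,\pi)$.

Before the single slots are encoded, we may write the state as
\begin{equation}
\sum_{a\in G^r}\ket{\Psi_a}\ket{\psi_a},\qquad\sum_a\|\psi_a\|^2=1 .
\end{equation}
Here $\ket{\Psi_a}$ belongs to the $r$ carriers and their home photons. The
vector $\ket{\psi_a}$ belongs to the $r$ hidden modes and a system $E$ that
contains everything else, including a purification. From now on we index
strings and home photons by output position. We write $\psi_a^\pi$ for the
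vector, with its modes permuted, that accompanies $\ket{\Psi_a}$ after the
reordering.

\emph{(ii) The return line.} Eve's second operation and Alice's receiver
together form an instrument with outcome $D$, where $D=\emptyset$ means abort.
It does not depend on $\pi$ or on the symbols of the single and empty slots.
We may let it output a $q$-level system for every slot, since Alice ignores
those outside $D$. After enlarging $E$, it has one Kraus operator for each
$D$, which we expand on the $r$ carriers as
\begin{equation}
V_D=\sum_{b\in G^r}U_b^\dagger\otimes V_{b,D}.
\end{equation}
Tracing $\sum_DV_D^\dagger V_D=I$ over the carriers gives
$\sum_{b,D}V_{b,D}^\dagger V_{b,D}=I$. These operators thus define a
measurement on the modes and $E$.

Let $x$ be Bob's string on the single slots, and let Alice measure all $r$
pairs. As in Eq.~(\ref{single}), the outcomes $D$ and $x+e$ leave the
remaining systems in the unnormalized state
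\begin{equation}
\ket{\phi_{x,e,D}}=\sum_a\chi_a(x)\ket{v_{a,e,D}},
\label{phi}
\end{equation}
where $v_{a,e,D}$ equals $V_{a-e,D}\,\psi_a^\pi$ up to a phase independent of
$x$. We give $\pi$, $D$ and $e$ to Eve as well.

Let $D_0$ and $D_1$ be the empty and the single slots in $D$, with sizes $n_0$
and $n_1$. Let $\hat P$ count the pairs $(a_j,a_j-e_j)$ on $D_1$, divided by
$n$. Call a term of Eq.~(\ref{phi}) good if
$\mathrm{dist}(\hat P,\mathcal C_d)\le\delta$, and let $\tilde\phi$ be the sum
of the good terms. We apply Lemma 2 to each normalized $\psi_a$, putting
$b_j=\perp$ outside $D_1$. By the orthogonality of the characters,
\begin{equation}
\mathbb E_{\pi,x}\sum_{e,D}\|\phi_{x,e,D}-\tilde\phi_{x,e,D}\|^2
=\mathbb E_\pi\sum_{\text{not good}}\|v_{a,e,D}\|^2\le\zeta .
\end{equation}
The corresponding sums of $\|\phi\|^2$ and $\|\tilde\phi\|^2$ are at most 1.
By the Cauchy-Schwarz inequality, replacing $\phi$ by $\tilde\phi$ changes the
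whole state by at most $2\sqrt\zeta$ in trace norm.

\emph{(iii) What acceptance implies.} Let $\Omega$ be the event that steps (2)
and (4) do not abort and $y-x_D\in\mathcal A$. On $\Omega$ Alice accepts. She
can accept outside $\Omega$, or decode wrongly, only if one of her candidates
differs from $x_D$ and has the same hash. This has probability at most
$|\mathcal A|2^{-s}$.

Let $\Omega'\subseteq\Omega$ require in addition that at most $\Delta n$ slots
are multiple, and that each letter occurs at least $n_0/g-\delta n$ times among
the errors on $D_0$. Each incoming multiphoton slot raises an alarm
independently with probability at least $\tau\kappa$. The errors on $D_0$ are
independent and uniform, because Bob's symbols there acted on the vacuum. The
Chernoff and Hoeffding bounds give
\begin{equation}
\Pr[\Omega\setminus\Omega']\le e^{-\delta^2\tau\kappa\Delta n/2}
+g\,e^{-2\delta^2n}.
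\end{equation}
On $\Omega'$ we have
\begin{equation}
n_0+n_1\ge(1-\Delta)n,\qquad
\#\{j\in D_1:e_j=c\}+\frac{n_0}g\le n[\epsilon(c)+2\delta]\quad(c\in G).
\label{adm}
\end{equation}
These conditions involve only $\omega$, $D$ and $e$.

\emph{(iv) Counting.} Fix $(\omega,\pi,D,e)$ satisfying Eq.~(\ref{adm}). For a
good term, choose $P\in\mathcal C_d$ within $\delta$ of $\hat P$ and write it
in the form (\ref{normal}). Put $J(\alpha,\beta)=n_0p_\alpha/(ng)$. Then
$P+J\in\mathcal C_d$, since it results from adding $n_0I/(ng)$ to each
$|P|M_\beta$. Together with Eq.~(\ref{adm}), this shows that $\hat P+J$
satisfies Eq.~(\ref{relax}). By subadditivity,
\begin{equation}
\Sigma_d^\delta\le S(\hat P+J)\le S(\hat P)+\frac{n_0}n\log g .
\end{equation}
For fixed $e$, at most $2^{n_1H(a|e)}=g^{n_1}2^{-nS(\hat P)}$ strings on $D_1$
produce a given $\hat P$, the entropy being that of the normalized $\hat P$.
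There are at most $(n+1)^{g^2}$ matrices $\hat P$. The number $L$ of good
strings on $D_1$ therefore obeys
\begin{equation}
g^{-n_0-n_1}L\le\Lambda:=(n+1)^{g^2}2^{-n\Sigma_d^\delta}.
\end{equation}

Average $\proj{\tilde\phi}$ over the symbols outside $D_1$. This removes the
cross terms between strings $a$ that differ outside $D_1$. Each remaining
superposition has at most $L$ terms, so by the Cauchy-Schwarz inequality the
average is at most $L\sum_a\proj{v_{a,e,D}}$. This bound does not depend on
$x$, and each value of $x_D$ has conditional probability at most
$g^{-n_0-n_1}$. Moreover, $\sum_{a,e,D}\|v_{a,e,D}\|^2=1$. Collecting all the
blocks that satisfy Eq.~(\ref{adm}), with the probabilities of $\omega$ and
$\pi$, we find that the truncated state obeys
\begin{equation}
\tilde\rho\le\Lambda\,I_{x_D}\otimes\sigma,\qquad\sigma\ge0,\quad
\Tr\,\sigma\le1 .
\label{minent}
\end{equation}

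To restrict to $\Omega'$, we let Alice measure her pairs on the other slots of
$D$, keep certain outcomes, and discard her systems. For each $x_D$ the result
is at most the partial trace over those systems, so Eq.~(\ref{minent}) remains
true. The trace distance does not grow. Hence the true state of $x_D$ and Eve
on $\Omega'$ lies within $2\sqrt\zeta$ of a state that obeys
Eq.~(\ref{minent}).

\emph{(v) Hashing.} Publishing $f(x_D)$ multiplies $\Lambda$ by at most $2^s$.
The leftover hash lemma \cite{renner,tssr} states that a subnormalized
classical-quantum state bounded by $\Lambda'I\otimes\sigma$, with
$\Tr\,\sigma\le1$, has $F\le\frac12\sqrt{2^\ell\Lambda'}$ after two-universal
hashing to $\ell$ bits. The function $F$ satisfies the triangle inequality and
is at most the trace norm of its argument. Adding the contributions of (ii)
and (iii) gives Eq.~(\ref{main}).

For the limit, take $\delta=n^{-1/3}$,
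$s=\lceil\log|\mathcal A|+\sqrt n\,\rceil$ and
$\ell=\lfloor n\Sigma_d^\delta-s-\sqrt n\rfloor$. Every term of
Eq.~(\ref{main}) tends to zero. Counting types gives $s/n\to H(\epsilon)$. As
$\delta\to0$, the compact sets (\ref{relax}) decrease to the feasible set of
Eq.~(\ref{sigma}), so $\Sigma_d^\delta\to\Sigma_d$. \hfill$\square$
\medskip

With these choices, an honest memoryless channel with error distribution
$\epsilon$ passes with probability tending to 1. It suffices that the
probability of receiving a slot exceeds $n/N$, and that the alarm probability
of a diverted slot is below $\kappa\Delta n/N$, each by a fixed margin. Loss
thus affects the rate per received photon only through the smallest usable
$\Delta$ and through $\epsilon$.

We next evaluate the rate for symmetric errors. Let $\epsilon_Q$ give weight
$1-Q$ to the letter $0$ and $Q/(g-1)$ to each other letter. Its entropy is
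$H_g(Q)=h(Q)+Q\log(g-1)$. Put $Q'=Q/(1-\Delta)$.

\medskip
\textbf{Corollary 1.} \emph{If $d\ge g$, then $\Sigma_d=0$. If $d<g$ and
$Q'\le1-d/g$, then}
\begin{equation}
\Sigma_d(\epsilon_Q,\Delta)\ge(1-\Delta)
\big[\log g-h(Q')-(1-Q')\log d-Q'\log(g-d)\big],
\label{explicit}
\end{equation}
\emph{with equality at $Q=0$. Thus the noiseless rate is
$(1-\Delta)\log(q^2/d)$, and $R_d>0$ for all small $Q$. If $d=1$ and
$Q'<1-1/g$, then}
\begin{equation}
\Sigma_1(\epsilon_Q,\Delta)=(1-\Delta)\big[\log g-2H_g(w)+H_g(Q')\big],
\label{one}
\end{equation}
\emph{where $w\in[0,1-1/g]$ solves $(1-w)^2+w^2/(g-1)=1-Q'$.}
\medskip

\emph{Proof.} For $d\ge g$ every nonnegative $g\times g$ matrix lies in
$\mathcal C_d$, and $P(a,b)=\epsilon(a-b)/g$ has $S=0$. In the other cases we
may scale a minimizer down to the form $(1-\Delta)P$ with $|P|=1$. Then
$\bar P(c)\le Q'/(g-1)$ for $c\ne0$, and we must bound $H(a|e)$ from above.

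In the form (\ref{normal}), the numbers $t_a=\Tr(\rho_aM_a)$ lie in $[0,1]$,
and their sum is at most $\sum_a\Tr M_a=d$. Since $\sum_ap_at_a\ge1-Q'$, the
$d$ largest $p_a$ add up to at least $1-Q'$. The function
$h(z)+(1-z)\log d+z\log(g-d)$ increases on $[0,1-d/g]$, so its value at $Q'$
bounds $H(a)$ and hence $H(a|e)$. This is Eq.~(\ref{explicit}). At $Q=0$ it is
attained by the uniform distribution on $d$ diagonal entries.

For $d=1$ we have $P(a,b)=p_ap'_b$. Adding independent noise to $b$ preserves
this form and cannot decrease $H(a|e)$. We claim that the noise can be chosen
to turn $\bar P$ into $\epsilon_{Q'}$. Write
$\epsilon_{Q'}=t\mathbf 1_0+(1-t)u$, where $\mathbf 1_0$ is the point mass at
$0$, $u$ is uniform and $t>0$. Put $\mu(0)=0$ and
$\mu(c)=\epsilon_{Q'}(c)-\bar P(c)\ge0$ for $c\ne0$, and let
$t'=t+\sum_c\mu(c)$. Then $\bar P=(1-t)u+t'\mathbf 1_0-\mu$. The series of
convolution powers $z=t\sum_{k\ge0}\mu^{*k}/(t')^{k+1}$ is a probability
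distribution, and $\bar P*z=\epsilon_{Q'}$. This proves the claim.

We may thus assume $\bar P=\epsilon_{Q'}$, so that
$H(a|e)=H(p)+H(p')-H_g(Q')$. The average $p''=(p+p')/2$ satisfies
\[
H(p)+H(p')\le2H(p''),\qquad\sum_a(p''_a)^2\ge\sum_ap_ap'_a=1-Q'.
\]
Among the distributions with a given sum of squares, the entropy is largest
for a mixture of a point mass and the uniform distribution \cite{ht}. Along
these mixtures the entropy falls as the sum of squares grows. Hence
$H(p'')\le H_g(w)$. The choice $p=p'=\epsilon_w$ is feasible and gives
equality. \hfill$\square$
\medskip

For qubits, in the limit $\Delta\to0$, the corollary gives
\begin{equation}
R_1=2-2H_4(w),\qquad R_2\ge1-2h(Q)-Q\log3,\qquad R_3\ge\log\tfrac43-2h(Q),
\label{qubit}
\end{equation}
where $Q=2w-4w^2/3$. The three expressions are positive for $Q\le33.0\%$,
$8.7\%$ and $3.2\%$, respectively. For $d\ge4$ no secrecy is left even at
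$Q=0$.

A real filter does not cut off the other modes perfectly. The rate is stable
under a small leakage of the following kind.

\medskip
\textbf{Corollary 2.} \emph{Let the filter pass any number of further modes.
Suppose that the state behind it is supported on configurations in which at
most $\theta N$ slots have light in these modes, superpositions of such
configurations being allowed. For fixed $N/n$, $\tau$, $\kappa$ and $\Delta$,
the protocol achieves rates that tend to $R_d$ as $\theta\to0$.}
\medskip

\emph{Proof.} Insert a projective measurement of the set of these slots. For
$\theta\le1/2$ it has at most $B=2^{Nh(\theta)}$ outcomes. Concede the slots
found to Eve, like the multiple ones. Steps (i)--(iv) then apply with
$\Delta+\theta N/n$ in place of $\Delta$ in Eqs.~(\ref{relax}) and
(\ref{adm}). They bound the state of $x_D$ and Eve on $\Omega$ by
$\Lambda I\otimes\sigma+\Gamma$. Here $\Gamma\ge0$ is classical on $x_D$, and
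its trace is at most a polynomial in $N$ times $e^{-c_0\delta^2n}$, with
$c_0=\min\{1/4,\tau\kappa\Delta/2\}$.

A state is at most $B$ times its image under an unread projective measurement
with $B$ outcomes. Without the inserted measurement, the bound is therefore
$B\Lambda I\otimes\sigma+B\Gamma$. By the lemma of Datta and Renner \cite{dr},
a subnormalized state $\rho\le A+A'$, with $A,A'\ge0$, is within
$\sqrt{8\,\Tr A'}$ in trace norm of the subnormalized state
$C\rho C^\dagger\le A$, where $C=A^{1/2}(A+A')^{-1/2}$. Choose $\delta$ by
$c_0\delta^2n=2\ln B$. Then $B\,\Tr\,\Gamma$ vanishes exponentially, and step
(v) applies with $B\Lambda$ in place of $\Lambda$. As $\theta\to0$, both
$\delta$ and $(\log B)/n$ tend to zero, and the same compactness argument
gives the limit $R_d$. \hfill$\square$

\section{Discussion and summary}

Reference \cite{ldz} concluded that the secret order has no advantage in
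efficiency over the two-step protocol, and that it can be dropped once the
forward line is checked. Our rates allow a direct comparison. Consider qubits,
one mode, a negligible multiphoton fraction, and two independent depolarizing
lines, each with Pauli error probability $w\in(0,3/4)$. For dense coding with
a correlation test and without loss, the bound of Beaudry \emph{et al.}
\cite{beaudry} (see also Ref.~\cite{wu}) becomes
\begin{equation}
2-2h(2w/3)-H_4(Q),
\end{equation}
which vanishes near $Q=23.5\%$. We have $H_4(w)\le2h(2w/3)$ by subadditivity,
and $H_4(w)<H_4(Q)$ because $w<Q<3/4$. The rate $R_1=2-2H_4(w)$ is therefore
strictly larger for every such $w$. It equals twice the standard one-way rate
of the six-state protocol \cite{lo}, although Bob never measures a
polarization. The comparison concerns independent lines. If the errors of the
two lines cancel slot by slot, the reordering can spoil the cancellation.

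Loss makes the difference larger, for a reason familiar from W\'ojcik's attack
\cite{wojcik}. Suppose the order is public and the users rely on a forward
correlation test together with the final Bell-state check. Eve replaces a
fraction $4w/3$ of the travel photons by halves of her own pairs, which
reproduces the expected forward noise. She reads Bob's symbols on these slots,
copies them onto Alice's photons, and blocks all the other slots on the way
back. If the return transmittance is at most $4w/3$, she can supply all the
photons that Alice expects and knows every symbol. With the secret order, the
rate per received photon stays at $R_1$ for any loss, as long as $\Delta$ is
negligible.

The price of this advantage is a bound on the number of modes. A wavelength
filter does not supply one unless its bandwidth is matched to a short time
window, so Bob needs a filter that selects modes. Our proof also takes the
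encoder to act identically on the $d$ admitted modes, and the delays to leave
no trace of a slot's original position. The attacks of Sec.~II show that the
entropy $\Sigma_d$ is exact, but we do not claim that step (5) is the best
classical processing on a noisy channel. For $1<d<q^2$ and nonzero noise, the
exact value is the finite-dimensional minimum (\ref{sigma}), and our closed
formula (\ref{explicit}) is only a lower bound.

In summary, a filter and a multiphoton check do not by themselves protect the
secret-order protocol, because one photon spread over $q^2$ modes reads the
encoder without leaving a trace. With fewer than $q^2$ modes, phase
randomization and hashing make the protocol secure against all coherent
attacks in our model, including Trojan horse pulses with any number of
photons. Its secrecy under noise and loss is given by Eq.~(\ref{sigma}), and
an explicit attack attains that value.

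\begin{thebibliography}{99}
\bibitem{bb84} C. H. Bennett and G. Brassard, in \emph{Proceedings of the IEEE
International Conference on Computers, Systems and Signal Processing,
Bangalore} (IEEE, New York, 1984), p. 175.
\bibitem{bf} K. Bostr\"om and T. Felbinger, Phys. Rev. Lett. \textbf{89},
187902 (2002).
\bibitem{two-step} F. G. Deng, G. L. Long, and X. S. Liu, Phys. Rev. A
\textbf{68}, 042317 (2003).
\bibitem{wang} C. Wang, F. G. Deng, Y. S. Li, X. S. Liu, and G. L. Long,
Phys. Rev. A \textbf{71}, 044305 (2005).
\bibitem{beaudry} N. J. Beaudry, M. Lucamarini, S. Mancini, and R. Renner,
Phys. Rev. A \textbf{88}, 062302 (2013).
\bibitem{wu} J. Wu, Z. Lin, L. Yin, and G. L. Long, Quantum Eng. \textbf{1},
e26 (2019).
\bibitem{core} F. G. Deng and G. L. Long, Phys. Rev. A \textbf{68}, 042315
(2003).
\bibitem{zhu} A. D. Zhu, Y. Xia, Q. B. Fan, and S. Zhang, Phys. Rev. A
\textbf{73}, 022338 (2006).
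\bibitem{ldz} X. H. Li, F. G. Deng, and H. Y. Zhou, Phys. Rev. A \textbf{74},
054302 (2006); arXiv:quant-ph/0612016.
\bibitem{cai} Q. Y. Cai, Phys. Lett. A \textbf{351}, 23 (2006).
\bibitem{deng} F. G. Deng, P. Zhou, X. H. Li, C. Y. Li, and H. Y. Zhou,
arXiv:quant-ph/0508168.
\bibitem{shukla} C. Shukla, A. Banerjee, A. Pathak, and R. Srikanth,
arXiv:1407.3412.
\bibitem{chen} Y. J. Chen, T. Hwang, and C. W. Tsai, arXiv:2010.04441.
\bibitem{younes} M. A. Younes, S. Zebboudj, and A. Gharbi, arXiv:2508.05487.
\bibitem{yadav} P. Yadav, R. Srikanth, and A. Pathak, arXiv:1209.4304.
\bibitem{boyer} M. Boyer, R. Gelles, D. Kenigsberg, and T. Mor, Phys. Rev. A
\textbf{79}, 032341 (2009).
\bibitem{gisin} N. Gisin, S. Fasel, B. Kraus, H. Zbinden, and G. Ribordy,
Phys. Rev. A \textbf{73}, 022320 (2006).
\bibitem{lucamarini} M. Lucamarini \emph{et al.}, Phys. Rev. X \textbf{5},
031030 (2015).
\bibitem{tan} H. Tan \emph{et al.}, arXiv:2508.15136.
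\bibitem{tlc} Y. G. Tan, H. Lu, and Q. Y. Cai, Phys. Rev. Lett. \textbf{102},
098901 (2009).
\bibitem{korff} J. von Korff and J. Kempe, Phys. Rev. Lett. \textbf{93},
260502 (2004).
\bibitem{hayashi} A. Hayashi, T. Hashimoto, and M. Horibe, Phys. Rev. A
\textbf{71}, 012326 (2005).
\bibitem{wojcik} A. W\'ojcik, Phys. Rev. Lett. \textbf{90}, 157901 (2003).
\bibitem{pavicic} M. Pavi\v{c}i\'c, Phys. Rev. A \textbf{87}, 042326 (2013).
\bibitem{zawadzki} P. Zawadzki and J. A. Miszczak, arXiv:1606.02108.
\bibitem{psd} H. Fawzi, J. Gouveia, P. A. Parrilo, R. Z. Robinson, and
R. R. Thomas, Math. Program. \textbf{153}, 133 (2015).
\bibitem{renner} R. Renner, Ph.D. thesis, ETH Zurich (2005);
arXiv:quant-ph/0512258.
\bibitem{ckr} M. Christandl, R. K\"onig, and R. Renner, Phys. Rev. Lett.
\textbf{102}, 020504 (2009).
\bibitem{ykl} H. P. Yuen, R. S. Kennedy, and M. Lax, IEEE Trans. Inf. Theory
\textbf{21}, 125 (1975).
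\bibitem{gllp} D. Gottesman, H. K. Lo, N. L\"utkenhaus, and J. Preskill,
Quantum Inf. Comput. \textbf{4}, 325 (2004).
\bibitem{bouman} N. J. Bouman and S. Fehr, in \emph{Advances in Cryptology,
CRYPTO 2010} (Springer, Berlin, 2010), p. 724.
\bibitem{tssr} M. Tomamichel, C. Schaffner, A. Smith, and R. Renner, IEEE
Trans. Inf. Theory \textbf{57}, 5524 (2011).
\bibitem{ht} P. Harremo\"es and F. Tops{\o}e, IEEE Trans. Inf. Theory
\textbf{47}, 2944 (2001).
\bibitem{dr} N. Datta and R. Renner, IEEE Trans. Inf. Theory \textbf{55},
2807 (2009).
\bibitem{lo} H. K. Lo, Quantum Inf. Comput. \textbf{1}(2), 81 (2001).
\end{thebibliography}

\end{document}
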